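\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\quot}{/\!\!/}

\title[Torsion in character varieties]{Torsion in the homology of
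character varieties of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group with Weyl group $W$. We prove
that the primes occurring as torsion in the integral homology of the
$G$-character varieties of free groups are exactly the prime divisors of $|W|$.
No other prime occurs in any rank, and every prime divisor of $|W|$ occurs in all
sufficiently large ranks. For $\SL(n,\CC)$ we show that rank $3$ suffices when
$n\geq 3$, and we list the cases in which the homology is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$, and let $G$ be a connected complex
reductive group. A representation of $F_r$ in $G$ is the same thing as a point of
$G^r$, and the \emph{$G$-character variety of $F_r$} is the GIT quotient
 $$
 \cM(F_r,G)=G^r\quot G
 $$
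by simultaneous conjugation. We abbreviate $\cM_{r,n}=\cM(F_r,\SL(n,\CC))$. If
$K\subset G$ is a maximal compact subgroup, then by Florentino and Lawton
\cite{FL} the variety $\cM(F_r,G)$ deformation retracts onto the orbit space
 $$
 X_r(K)=K^r/K .
 $$

Much of what is known about the cohomology of these singular varieties concerns
their $E$-polynomials. These were found for $\SL(2,\CC)$ in \cite{CL} and for
$\PGL(n,\CC)$ in \cite{MR}. Lawton and Mu\~noz \cite{LM} treated $\SL(3,\CC)$ by
stratifying the space of representations, and obtained the same polynomial as for
$\PGL(3,\CC)$. That equality was extended to every $n$ in \cite{FNZ}. On the
topological side, Baird \cite{Ba2} computed the Poincar\'e polynomial of
$\cM_{r,2}$. The varieties $\cM_{2,2}$, $\cM_{3,2}$ and $\cM_{2,3}$ have the
homotopy types of a point, $S^6$ and $S^8$ \cite{FL}, and homotopy groups are
studied in \cite{FLR,GLR}.

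Here we consider the homology with integer coefficients, whose torsion is
invisible to $E$-polynomials and to rational cohomology. The torsion primes of $K$
itself are classical \cite{Bo}. For the identity component of $\Hom(\ZZ^r,K)$,
Baird \cite{Ba1} showed that they divide the order of the Weyl group, and
Kishimoto and Takeda \cite{KT} proved the converse for $\SU(n)$ and some other
groups. In that setting every representation is conjugate into a maximal torus,
which is far from true for $F_r$.

Our main result determines the torsion primes for free groups and every $G$.

\begin{thm}\label{thm:main}
Let $G$ be a connected complex reductive group with Weyl group $W$, and let $p$ be
a prime.
\begin{enumerate}
\item If $p$ does not divide $|W|$, then $H_*(\cM(F_r,G);\ZZ)$ has no $p$-torsion
for any $r$.
\item If $p$ divides $|W|$, then $H_*(\cM(F_r,G);\ZZ)$ has non-zero $p$-torsion
for all sufficiently large $r$.
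\end{enumerate}
\end{thm}

For $\SL(n,\CC)$, whose own homology is torsion-free, we can be more precise.

\begin{thm}\label{thm:sl}
Let $r,n\geq 2$ with $(r-1)(n-1)\geq 3$, and let $2\leq m\leq n$. If $r=2$, assume
that $m\neq n-2$. Then $H_*(\cM_{r,n};\ZZ)$ contains an element of order $m$.
\end{thm}

The pairs $(r,n)$ with $r,n\geq2$ and $(r-1)(n-1)\leq 2$ are the three listed
above. Hence:

\begin{cor}\label{cor:sl}
Let $r,n\geq 2$. The integral homology of $\cM_{r,n}$ is torsion-free if and only
if $(r,n)$ is $(2,2)$, $(3,2)$ or $(2,3)$. If $r\geq 3$ and $(r,n)\neq(3,2)$, it
has $p$-torsion if and only if $p\leq n$.
\end{cor}

To prove Theorem \ref{thm:main}(1) we replace the acting group $K$ by a maximal
torus $T$. This uses Oliver's theorem \cite{Ol} and the acyclicity of $K/N_K(T)$
away from $|W|$, which is also the starting point of \cite{Ba1}. The
Atiyah--Bredon sequence then shows that the individual strata of $K^r/T$ have no
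$p$-torsion. The difficulty is that torsion could be created when the strata are
glued together. The main new step, Proposition \ref{prop:key}, deals with this: for
any action of a simple group, homology classes coming from the smaller strata are
fixed by $W$. The $W$-invariant part is then handled by induction on $r$.

For Theorem \ref{thm:main}(2) and Theorem \ref{thm:sl} we construct torsion cycles
on the closure of one stratum, and show that they do not bound in a neighborhood of
that stratum. We compare strata with classifying spaces by codimension estimates,
as in \cite{FLR,GLR}, and we detect classes on elementary abelian subgroups, in the
manner of Quillen \cite{Qu}.

\section{Orbit spaces and equivariant cohomology}\label{sec:background}

From now on $K$ is a compact connected Lie group of rank $\ell$, with maximal torus
$T$ and Weyl group $W$. We call $K$ \emph{simple} if its Lie algebra is simple.
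Throughout, $R$ denotes a subring of $\QQ$ in which $|W|$ is invertible.

The actions we consider are semialgebraic. Their orbit spaces are therefore
semialgebraic and can be triangulated compatibly with the subsets that occur. We
write $H^{\BM}_*$ for Borel--Moore homology. For the slice theorem and invariant
tubular neighborhoods we refer to \cite{Br1}. We use two further results.

\begin{thm}[Oliver \cite{Ol}; see also {\cite[Chapter II]{Ma}}]\label{thm:oliver}
Let a compact Lie group $H$ act smoothly on a compact manifold $Y$. If $Y$ is
$R$-acyclic, then so is $Y/H$.
\end{thm}

\begin{thm}[Atiyah \cite{At}, Bredon \cite{Br2}, Franz--Puppe \cite{FP}]
\label{thm:AB}
Let $Y$ be a compact smooth $T$-manifold, and let $Y_i$ be the union of its orbits
of dimension at most $i$. Let $\FF$ be $\QQ$ or $\FF_p$. In the second case assume
that $p\nmid|\pi_0(T_y)|$ for all $y\in Y$. If $H_T^*(Y;\FF)$ is free over
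$H^*(BT;\FF)$, then the sequence
 $$
 0\to H_T^*(Y)\to H_T^*(Y_0)\to H_T^{*+1}(Y_1,Y_0)\to\cdots\to
 H_T^{*+\ell}(Y_\ell,Y_{\ell-1})\to 0,
 $$
with coefficients in $\FF$, is exact.
\end{thm}

A subscript $W$ denotes coinvariants. Over $R$ these are isomorphic to the
invariants, and form a direct summand.

\begin{lem}\label{lem:abel}
For $r\geq 1$, the natural maps from $K^r/T$ and from $T\times (K^{r-1}/T)$ to
$X_r(K)$ induce isomorphisms
 \begin{align}
 H_*(X_r(K);R)&\cong H_*(K^r/T;R)_W, \label{eq:ab1}\\
 H_*(X_r(K);R)&\cong \big(H_*(T;R)\otimes H_*(K^{r-1}/T;R)\big)_W. \label{eq:ab2}
 \end{align}
\end{lem}

\begin{proof}
The manifold $K/N_K(T)$ of maximal tori of $K$ is $R$-acyclic, because the homology
of $K/T$ is torsion-free and is rationally the regular representation of $W$.

The fiber of $K^r/N_K(T)\to X_r(K)$ over the orbit of $g=(g_1,\ldots,g_r)$ is the
quotient of this manifold by the stabilizer $K_g$. The fiber of
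$(T\times K^{r-1})/N_K(T)\to X_r(K)$ is the quotient by $K_g$ of the space of
maximal tori containing $g_1$. These are the maximal tori of the identity component
$Z_K(g_1)^0$, whose Weyl group is a subgroup of $W$.

By Theorem \ref{thm:oliver} both maps have $R$-acyclic fibers, so by the
Vietoris--Begle theorem they are $R$-homology isomorphisms. Their sources are the
quotients by $W$ of $K^r/T$ and of $T\times(K^{r-1}/T)$.
\end{proof}

\section{Homology of the quotient by a maximal torus}\label{sec:torus}

For a point $y$ of a $T$-space $Y$, let $\ft_y\subset\ft$ be the Lie algebra of its
stabilizer $T_y$. Put
 $$
 Y^{\sing}=\{y\in Y \mid \ft_y\neq 0\}.
 $$
We study first $Y^{\sing}/T$ and then its complement.

\subsection{The singular orbits}

\begin{prop}\label{prop:key}
Let $K$ be simple and let $Y$ be a compact semialgebraic $K$-set. Then $W$ acts
trivially on the image of $H_*(Y^{\sing}/T;R)\to H_*(Y/T;R)$.
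\end{prop}

\begin{proof}
Let $\alpha_1$ be any simple root. It is enough to prove that $s=s_{\alpha_1}$ acts
trivially on the image. Number the other simple roots so that
$\alpha_1,\ldots,\alpha_i$ form a connected part of the Dynkin diagram for every
$i$. Let $\Phi_i$ be the root system that they span and $W_i$ its Weyl group. Put
 $$
 \fz_i=\{\xi\in\ft\mid \alpha_1(\xi)=\cdots=\alpha_i(\xi)=0\},\qquad
 E_i=\{y\in Y\mid \ft_y\cap\fz_i\neq0\}.
 $$
Only finitely many subspaces $\ft_y$ occur, so $E_i$ is a finite union of fixed
sets of subtori, and is closed. It is stable under the centralizer of $\fz_i$ in
$K$, so $W_i$ acts on the pair $(Y/T,E_i/T)$. We have
 $$
 Y^{\sing}=E_0\supset E_1\supset\cdots\supset E_\ell=\emptyset .
 $$

We claim that, for $1\leq i\leq \ell$, the group $W_i$ acts trivially on the image
of
 \begin{equation}\label{eq:step}
 H_*(E_{i-1}/T,E_i/T;R)\to H_*(Y/T,E_i/T;R).
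 \end{equation}
Let $D=\{y\in Y\mid \ft_y\cap\fz_{i-1}\not\subset\fz_i\}$. This is again a finite
union of fixed sets of subtori, and $E_{i-1}=D\cup E_i$. By excision,
\eqref{eq:step} has the same image as the map induced by the inclusion
 $$
 \iota:(D/T,(D\cap E_i)/T)\to (Y/T,E_i/T).
 $$
Take $\alpha\in\Phi_i-\Phi_{i-1}$, and let $K_\alpha\subset K$ be the corresponding
subgroup with Lie algebra $\mathfrak{su}(2)$. On $\fz_{i-1}$ the root $\alpha$ is a
non-zero multiple of $\alpha_i$. So for $y\in D$ the character $\alpha:T_y\to S^1$
is onto, and hence $T\cdot y=(\ker\alpha)\cdot y$. As $K_\alpha$ commutes with
$\ker\alpha$, the map
 $$
 K_\alpha\times D/T\to Y/T,\qquad (k,Ty)\mapsto Tky,
 $$
is well defined and continuous. It sends $K_\alpha\times (D\cap E_i)/T$ into
$E_i/T$, because $K_\alpha$ centralizes $\fz_i$. A path in $K_\alpha$ from the
identity to a representative of $s_\alpha$ thus gives a homotopy of pairs from
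$\iota$ to $s_\alpha\circ\iota$.

To finish the proof of the claim we check that these reflections $s_\alpha$
generate $W_i$. The linear span of $\Phi_i-\Phi_{i-1}$ is stable under $W_{i-1}$
and contains $\alpha_i$, so it is stable under $W_i$. Since $\Phi_i$ is irreducible,
it equals the span of $\Phi_i$. Given $\beta\in\Phi_{i-1}$, we can therefore choose
$\alpha\in\Phi_i-\Phi_{i-1}$ not orthogonal to $\beta$. Then
$\alpha'=s_\alpha\beta$ also lies in $\Phi_i-\Phi_{i-1}$, and
$s_\beta=s_\alpha s_{\alpha'}s_\alpha$.

Now let $x$ be in the image of $H_*(Y^{\sing}/T;R)$, and put $x'=x-sx$. Then
$sx'=-x'$, and $x'$ comes from $E_0/T$ because $Y^{\sing}/T$ is $W$-stable. Suppose
that $x'$ comes from $E_{i-1}/T$. Its image in $H_*(Y/T,E_i/T;R)$ is fixed by
$s\in W_i$, by the claim, and is also negated by $s$. As $2$ is invertible in $R$,
this image is zero, so $x'$ comes from $E_i/T$. For $i=\ell$ we get $x'=0$.
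\end{proof}

\subsection{The orbits of maximal dimension}

We now take $Y=K^r$.

\begin{lem}\label{lem:stab}
If $p\nmid |W|$, then $p\nmid|\pi_0(T_y)|$ for every $y\in K^r$.
\end{lem}

\begin{proof}
Since $T_y\cong T_y^0\times\pi_0(T_y)$, we have to show that every $t\in T_y$ of
order $p$ lies in $T_y^0$. Let $W'\subset W$ be the stabilizer of $t$, and let $S$
be the image of the homomorphism $T\to T$, $u\mapsto\prod_{w\in W'}w(u)$. This is a
subtorus fixed pointwise by $W'$. It contains $t^{|W'|}$, and hence $t$.

The centralizer $Z_K(t)$ is generated by $T$, by representatives of $W'$, and by the
subgroups $K_\alpha$ with $\alpha(t)=1$. For such a root $s_\alpha\in W'$, so
$\alpha$ is trivial on the connected group $S$. Thus $Z_K(t)$ centralizes $S$. The
entries of $y$ lie in $Z_K(t)$, so $t\in S\subset T_y^0$.
\end{proof}

\begin{prop}\label{prop:open}
For $Y=K^r$, the $R$-module $H_*(Y/T,Y^{\sing}/T;R)$ is torsion-free.
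\end{prop}

\begin{proof}
Let $p\nmid|W|$ and let $\FF$ be $\QQ$ or $\FF_p$. For a subtorus $S\subset T$ put
$Y(S)=\{y\in Y\mid T_y^0=S\}$, and let $P_S(t)$ be the Poincar\'e polynomial of
$H_c^*(Y(S)/T;\FF)$. We show by descending induction on $\dim S$ that $P_S$ is the
same for both fields. The case $S=\{1\}$ and the universal coefficient theorem then
give the result.

Write $T=S\times T'$. By Lemma \ref{lem:stab}, $T'$ acts on $Y(S)$ with finite
stabilizers of order prime to $p$. Hence
 \begin{equation}\label{eq:split}
 H^*_{T,c}(Y(S);\FF)\cong H^*(BS;\FF)\otimes H^*_c(Y(S)/T;\FF).
 \end{equation}
For $S\neq T$ this is a torsion module over $H^*(BT;\FF)$.

The fixed set of $S$ in $Y$ is $L^r$, where $L=Z_K(S)$ is connected and has Weyl
group contained in $W$. It is the union of the finitely many non-empty $Y(S')$ with
$S'\supset S$, and $Y(T)=T^r$. So $H_T^*(L^r;\FF)$ has rank $2^{r\ell}$ over
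$H^*(BT;\FF)$. On the other hand $L$ has no $p$-torsion \cite{Bo}, so
$H^*(L^r;\FF)$ has dimension $2^{r\ell}$, and its Poincar\'e polynomial $P(L^r,t)$
does not depend on $\FF$. A non-zero differential in the Serre spectral sequence for
$H_T^*(L^r;\FF)$ would lower the rank. So the spectral sequence degenerates, and
$H_T^*(L^r;\FF)$ is free.

Theorem \ref{thm:AB} applied to $L^r$, together with \eqref{eq:split}, now gives
 $$
 \frac{P(L^r,t)}{(1-t^2)^\ell}=\sum_{S'\supset S}(-t)^{\dim S'-\ell}\,
 \frac{P_{S'}(t)}{(1-t^2)^{\dim S'}} .
 $$
This determines $P_S$ from the $P_{S'}$ with $S'\supsetneq S$, in the same way for
both fields.
\end{proof}

\section{Torsion of the $G$-character variety for $p$ not dividing $|W|$}
\label{sec:free}

In this section we prove Theorem \ref{thm:main}(1). Taking $R=\ZZ[1/|W|]$, we must
show that $H_*(X_r(K);R)$ is torsion-free.

\subsection*{Simple groups}
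Let $K$ be simple. We use induction on $r$, starting from the point $X_0(K)$. Put
$Y=K^{r-1}$ and decompose
 $$
 H_*(Y/T;R)=H_*(Y/T;R)^W\oplus H',
 $$
where $H'$ is the kernel of averaging over $W$. By \eqref{eq:ab1} the first summand
is $H_*(X_{r-1}(K);R)$, which is torsion-free by induction. By Proposition
\ref{prop:key}, the image of $H_*(Y^{\sing}/T;R)$ meets $H'$ only in zero. So $H'$
embeds in $H_*(Y/T,Y^{\sing}/T;R)$, and is torsion-free by Proposition
\ref{prop:open}.

Thus $H_*(K^{r-1}/T;R)$ is torsion-free. By \eqref{eq:ab2}, $H_*(X_r(K);R)$ is a
direct summand of its tensor product with the free module $H_*(T;R)$. This completes
the induction.

\subsection*{Arbitrary groups}
Let $J=J_1\times\cdots\times J_k$ be the simply connected cover of $[K,K]$, with the
$J_i$ simple, and put $\tilde K=Z(K)^0\times J$. Then
 $$
 X_r(\tilde K)=(Z(K)^0)^r\times X_r(J_1)\times\cdots\times X_r(J_k)
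 $$
has torsion-free $R$-homology by the K\"unneth theorem. The kernel $\Delta$ of
$\tilde K\to K$ embeds in the center of $J$, whose order divides $|W|$. Since
$X_r(K)=X_r(\tilde K)/\Delta^r$, the module $H_*(X_r(K);R)$ is a direct summand of
$H_*(X_r(\tilde K);R)$. This proves Theorem \ref{thm:main}(1). \qed

\begin{rem}
The summand is in fact everything. Let $\tilde T$ be a maximal torus of $\tilde K$.
The action of $\Delta^r$ on $\tilde K^r/\tilde T$ extends to the connected group
$\tilde T^r$, acting by left multiplication. So it is trivial on homology, and by
\eqref{eq:ab1} it is trivial on $H_*(X_r(\tilde K);R)$. In particular, the
$\SL(n,\CC)$- and $\PGL(n,\CC)$-character varieties of $F_r$ have isomorphic, free
homology over $\ZZ[1/n!]$. Compare the equalities of $E$-polynomials in
\cite{LM,FNZ}.
\end{rem}

\section{Torsion of the $G$-character variety for $p$ dividing $|W|$}
\label{sec:torsion}

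In this section we prove Theorem \ref{thm:main}(2). The group $J$ of Section
\ref{sec:free} acts on $K$ by conjugation, and $X=X_r(K)$ equals $K^r/J$. We assume
$r\geq2$.

\subsection{The stratum attached to an element}\label{sec:stratum}
Let $c\in J$. We use the following notation.
\begin{itemize}
\item $C=Z_J(c)$. It has maximal rank, and it is connected because $J$ is simply
connected \cite{Bo}. Its center is $Z$, and $\bar C=C/Z$. We have $Z=Z_J(C)$ and
$C=Z_J(Z)$.
\item $N=N_J(C)=N_J(Z)$, and $\Sigma=N/C$. The group $\Sigma$ is finite and acts on
$Z$. The elements $\gamma(c)$, $\gamma\in\Sigma$, are distinct.
\item $M\subset K$ is the identity component of the fixed set of $c$. It is
generated by $Z(K)^0$ and the image of $C$, so it is also the identity component of
the fixed set of $Z$. Its Lie algebra is $\fm\subset\fk$.
\item $U\subset M^r$ is the open set of tuples whose stabilizer in $J$ is exactly
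$Z$.
\item $Q=M^r/C$ and $Q^\circ=U/C$, and $j:Q\to X$ is the natural map.
\end{itemize}
The connected group $\bar C$ acts freely on $U$. So $Q^\circ$ is an orientable
manifold of dimension $e=r\dim M-\dim\bar C$, and it has a classifying map to
$B\bar C$.

The set $J\cdot U\cong J\times_N U$ is open in the orbit type stratum of $Z$ in
$K^r$, so it is a submanifold. Let $\nu\to U$ be the restriction of its normal
bundle. This is an $N$-equivariant vector bundle, with fiber
 \begin{equation}\label{eq:normal}
 \nu_g=\operatorname{coker}\big(\fk/\fm\hookrightarrow(\fk/\fm)^r\big),\qquad
 \xi\mapsto(\xi-\operatorname{Ad}(g_i)\xi)_i ,
 \end{equation}
at $g=(g_1,\ldots,g_r)$. Let $\sigma:Q^\circ\to\nu/C$ be the zero section.

\begin{lem}\label{lem:tube}
Let $x\in H_*(Q)$, with any coefficients, and let $x^\circ\in H_*^{\BM}(Q^\circ)$ be
its restriction. If $j_*x=0$, then
$\sigma_*\big(\sum_{\gamma\in\Sigma}\gamma_*x^\circ\big)=0$ in $H^{\BM}_*(\nu/C)$.
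\end{lem}

\begin{proof}
An invariant tubular neighborhood of $J\cdot U$ gives an open set $O\subset X$
homeomorphic to $\nu/N$. The stabilizer of a point of $M^r$ in this neighborhood
contains $Z$ and is conjugate to a subgroup of $Z$, so it equals $Z$. Hence
$j^{-1}(O)=Q^\circ$, and there $j$ is the composite of $\sigma$ with
$\nu/C\to\nu/N$. The last map is a Galois covering with group $\Sigma$, since
$\Sigma$ acts freely on $Q^\circ$. Restrict $j_*x$ to $O$ and pull it back along this
covering.
\end{proof}

\begin{lem}\label{lem:large}
Fix $i$. For all sufficiently large $r$, restriction and Poincar\'e duality give an
isomorphism $H_{e-i}(Q)\cong H^i(Q^\circ)$, and the map
$H^i(B\bar C)\to H^i(Q^\circ)$ is injective. This holds with any coefficients.
Moreover $Q^\circ$ is connected for large $r$.
\end{lem}

\begin{proof}
The pairs generating a dense subgroup of the compact connected group $M$ are dense in
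$M^2$, and they have stabilizer $Z$. So the pairs with a larger stabilizer form a
closed semialgebraic set of positive codimension. Grouping the entries of a tuple in
pairs, we see that $M^r-U$ has codimension at least $\lfloor r/2\rfloor$.

The codimension of $Q-Q^\circ$ therefore tends to infinity with $r$, which gives the
isomorphism. Also $U$ is connected and
$H^i(Q^\circ)=H^i_{\bar C}(U)\cong H^i_{\bar C}(M^r)$ for large $r$. The last group
contains $H^i(B\bar C)$ as a direct summand, because $M^r$ has a fixed point.
\end{proof}

\subsection{Characteristic classes}
Let $p$ divide $|W|$. Then $J$ contains a subgroup isomorphic to $\SU(p)$. Indeed,
take a simple factor whose Weyl group has order divisible by $p$. By inspection its
Dynkin diagram contains $A_{p-1}$, unless it is $G_2$ and $p=3$, and $G_2$ contains
$\SU(3)$.

We take $c$ to be a generator of the center of this $\SU(p)$, so that
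$\SU(p)\subset C$. There are $a,b\in\SU(p)$ with $aba^{-1}b^{-1}=c$ and with
$a^p,b^p$ scalar, namely suitable multiples of a diagonal matrix and of a cyclic
permutation matrix. They define a homomorphism
 $$
 \phi:A=(\ZZ/p)^2\to\bar C .
 $$

A character $\chi:Z\to S^1$ defines a central extension of $\bar C$ by $S^1$,
 $$
 C_\chi=(C\times S^1)/\{(z,\chi(z)^{-1})\mid z\in Z\}.
 $$
Let $\delta_\chi\in H^3(B\bar C;\ZZ)$ be the obstruction to lifting a
$\bar C$-bundle to $C_\chi$. Put
 $$
 y_\chi=\beta P^1(\delta_\chi \bmod p)\in H^{2p+2}(B\bar C;\ZZ),
 $$
where $\beta$ is the integral Bockstein, and $P^1$ means $Sq^2$ if $p=2$. Note that
$p\,y_\chi=0$. For $\bar C=\PU(p)$ this is the familiar torsion class of degree
$2p+2$; see \cite{Vi}.

The group $H^3(BA;\ZZ)\cong\ZZ/p$ classifies central extensions of $A$ by $S^1$
according to their commutator. It is generated by $\beta(x_1x_2)$, where $x_1,x_2$
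is a basis of $H^1(BA;\FF_p)$. Modulo $p$, and with $u_i=\beta x_i$, we have
 $$
 \beta P^1\beta(x_1x_2)=u_1^pu_2-u_1u_2^p ,
 $$
which is not nilpotent. The group $\Sigma$ acts on $H^*(B\bar C)$ through the
conjugation action of $N$. For $\gamma\in\Sigma$, the pullback of $C_\chi$ by
$\gamma\circ\phi$ has commutator $\chi(\gamma(c))$. Write
$\chi(\gamma(c))=\exp(2\pi\sqrt{-1}\,\lambda_\gamma(\chi)/p)$ with
$\lambda_\gamma(\chi)\in\FF_p$. Then
 \begin{equation}\label{eq:restrict}
 \phi^*\gamma^*y_\chi=\lambda_\gamma(\chi)\,\omega\quad\text{in } H^*(BA;\FF_p),
 \end{equation}
where $\omega$ is a fixed non-zero multiple of $u_1^pu_2-u_1u_2^p$.

Let $\Xi$ be the set of characters of $Z$ occurring in $(\fk/\fm)\otimes\CC$, and put
 $$
 y=\prod_{\chi\in\Xi}y_\chi ,
 $$
with $y=1$ if $\Xi$ is empty. This class does not depend on $r$.

\begin{lem}\label{lem:support}
The pullback of $y$ to $\nu/C$ comes from $H^*(\nu/C,\nu/C-\sigma(Q^\circ);\ZZ)$.
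\end{lem}

\begin{proof}
By \eqref{eq:normal}, there is a $C$-equivariant decomposition
$\nu\otimes\CC=\bigoplus_{\chi\in\Xi}\nu_\chi$ into eigenbundles for $Z$. Let
$O_\chi\subset\nu/C$ be the open set where the component in $\nu_\chi$ is non-zero.
These sets cover the complement of the zero section.

The group $C_\chi$ acts freely on the unit sphere bundle $S(\nu_\chi)$, lifting the
action of $\bar C$ on $U$. So $\delta_\chi$ vanishes on $S(\nu_\chi)/C_\chi$. The
projection $O_\chi\to Q^\circ$ factors through this space. Hence $y_\chi$ comes from
$H^*(\nu/C,O_\chi;\ZZ)$, and we take the product over $\chi$.
\end{proof}

\begin{lem}\label{lem:z}
For every function $\epsilon:\Sigma\to\{\pm1\}$ there is a homogeneous class
$z\in H^*(B\bar C;\ZZ)$ such that $pz=0$ and
 $$
 y\cdot\sum_{\gamma\in\Sigma}\epsilon(\gamma)\gamma^*z\neq0
 \quad\text{in } H^*(B\bar C;\FF_p).
 $$
\end{lem}

\begin{proof}
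The elements $\gamma(c)$ are distinct, so the functions $\lambda_\gamma$ are
distinct. They extend to distinct homomorphisms from the free monoid on the set of
characters of $Z$ to the multiplicative monoid of $\FF_p$. By Dedekind's lemma these
homomorphisms are linearly independent.

Choose $\chi_0$ with $\chi_0(c)\neq 1$. The coefficients
$\epsilon(\gamma)\lambda_\gamma(\chi_0)$ are not all zero, so there are
$\chi_1,\ldots,\chi_k$, with $k\geq0$, such that
 $$
 \sum_{\gamma\in\Sigma}\epsilon(\gamma)\,\lambda_\gamma(\chi_0)
 \lambda_\gamma(\chi_1)\cdots\lambda_\gamma(\chi_k)\neq0 .
 $$
Put $z=y_{\chi_0}\cdots y_{\chi_k}$. Since $c$ fixes no non-zero vector of $\fk/\fm$,
we have $\lambda_1(\chi)\neq0$ for all $\chi\in\Xi$. By \eqref{eq:restrict}, $\phi^*$
takes the class in the statement to a non-zero multiple of a power of $\omega$.
\end{proof}

\subsection{The torsion class}
Choose a class $z$ as in Lemma \ref{lem:z} for each of the finitely many functions
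$\epsilon$. Take $r$ so large that Lemma \ref{lem:large} applies in the degrees of
all the classes $z$ and $yz$. Now let $\epsilon(\gamma)$ be the sign by which
$\gamma$ acts on the orientation of $Q^\circ$, let $z$ be the corresponding class,
and put $z'=\sum\epsilon(\gamma)\gamma^*z$.

By Lemma \ref{lem:large}, there is a class $x\in H_*(Q;\ZZ)$ with
$x^\circ=z\cap[Q^\circ]$ and $px=0$. Suppose that $j_*x=0$. Lemma \ref{lem:tube} gives
 $$
 \sigma_*(z'\cap[Q^\circ])=0\quad\text{in } H_*^{\BM}(\nu/C;\ZZ).
 $$
Cap product with the relative class of Lemma \ref{lem:support} is a map from
$H_*^{\BM}(\nu/C)$ to $H_*^{\BM}(Q^\circ)$, and its composite with $\sigma_*$ is cap
product with $y$. By Poincar\'e duality, $yz'=0$ in $H^*(Q^\circ;\ZZ)$. Reducing
modulo $p$ and using Lemma \ref{lem:large} again, we get $yz'=0$ in
$H^*(B\bar C;\FF_p)$. This contradicts the choice of $z$.

So $j_*x\in H_*(X;\ZZ)$ has order $p$, which completes the proof of Theorem
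\ref{thm:main}. \qed

\section{Torsion of character varieties for $F_r$, $r>1$, and $\SL(n,\CC)$}
\label{sec:sl}

In this final section we prove Theorem \ref{thm:sl}. Here $K=J=\SU(n)$, and
$X=X_r(K)$ has dimension $d=(r-1)(n^2-1)$.

Let $V_n\subset \SU(n)^r$ be the open set of irreducible representations. A reducible
representation is conjugate into one of the block diagonal subgroups
 $$
 L_m=\mathrm{S}(\UU(m)\times \UU(n-m)),\qquad 0<m<n,
 $$
which has codimension $2m(n-m)$ in $K$. Also, for any compact connected group $L$ and
any $r\geq2$,
 \begin{equation}\label{eq:dim}
 \dim L^r/L=(r-1)\dim L+\dim Z(L).
 \end{equation}
So the reducible locus has codimension at least $2(r-1)(n-1)$ in $K^r$, and at least
$2(r-1)(n-1)-1$ in $X$.

\subsection{The irreducible locus}\label{sec:irr}
The group $\PU(n)$ acts freely on $V_n$. For $i\leq 2(r-1)(n-1)-3$, these codimension
bounds and Poincar\'e duality give
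 \begin{equation}\label{eq:top}
 H_{d-i}(X;\ZZ)\cong H^i(V_n/\PU(n);\ZZ)\cong H^i_{\PU(n)}(K^r;\ZZ).
 \end{equation}
The last group contains $H^i(B\PU(n);\ZZ)$ as a direct summand. As
$(r-1)(n-1)\geq3$, we may take $i=3$, and $H^3(B\PU(n);\ZZ)\cong\ZZ/n$. So
$H_{d-3}(X;\ZZ)$ has an element of order $n$.

\subsection{The reducible locus}
Let $m<n$ satisfy
 \begin{equation}\label{eq:cond}
 m\neq n/2,\qquad (r-1)(m-1)\geq2,\qquad (r-1)(n-m-1)\neq 1 .
 \end{equation}
We apply Section \ref{sec:stratum} to an element $c$ whose centralizer is $L=L_m$.
Then $C=M=L$, and $\Sigma$ is trivial because the two blocks have different sizes. By
Schur's lemma, $U$ consists of the tuples in $L^r$ whose two blocks are irreducible.
By \eqref{eq:dim} and \eqref{eq:cond}, the complement of $Q^\circ$ in $Q=L^r/L$ has
codimension at least $3$. So $[Q^\circ]$ extends to a fundamental class
$[Q]\in H_e(Q;\ZZ)$.

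\begin{prop}\label{prop:red}
The class $j_*[Q]\in H_e(X;\ZZ)$ has finite order, and its order is divisible by $m$.
\end{prop}

\begin{proof}
We first show that the order is finite. Apply \eqref{eq:ab2} to $L$ and to $K$, with
$R=\QQ$. The class $[Q]$ is represented by an element of
$H_*(T)\otimes H_*(L^{r-1}/T)$. The summand with $H_0(T)$ accounts for
$H_*(L^{r-1}/L)$, which vanishes in degree $e$ for dimension reasons. So the
representative can be taken in $H_{>0}(T)\otimes H_*(L^{r-1}/T)$.

Since $L^{r-1}\subset(K^{r-1})^{\sing}$, Proposition \ref{prop:key} shows that its
image lies in $H_{>0}(T)\otimes H_*(K^{r-1}/T)^W$. This space has no
$W$-coinvariants, because $H_*(T)_W=H_*(T/W)$ and $T/W$ is a simplex. So
$j_*[Q]=0$ over $\QQ$.

Now suppose that $k\,j_*[Q]=0$. We identify $\fk/\fm$ with $\Hom(\CC^{n-m},\CC^m)$.
By \eqref{eq:normal}, $\nu$ is a complex vector bundle of rank
 $$
 v=(r-1)m(n-m)\geq 2,
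 $$
on which $Z$ acts through the full circle of unit scalars. So
$\pi:P=S(\nu)/L\to Q^\circ$ is a bundle with fiber $\CC\PP^{v-1}$, and $\nu/L$ is its
open mapping cylinder. By Lemma \ref{lem:tube}, $k\,\sigma_*[Q^\circ]=0$. The exact
sequence of the closed subset $Q^\circ\subset\nu/L$ then shows that $k[Q^\circ]$ is
the image under $\pi_*$ of a class in $H_e^{\BM}(P;\ZZ)$. The Poincar\'e dual of this
class lies in $H^{2v-2}(P;\ZZ)$ and restricts on a fiber to $\pm k h^{v-1}$, where $h$
generates $H^2(\CC\PP^{v-1};\ZZ)$.

Fix an irreducible tuple in $\SU(n-m)^r$ as the second block, and let the first block
vary in $V_m$. This defines a map $V_m/\PU(m)\to Q^\circ$. The pullback of $P$ is
 $$
 P'=S(\nu|_{V_m})/\UU(m)\to V_m/\PU(m),
 $$
where $\UU(m)$ acts by conjugation, and its center acts on $\nu$ with weight one. The
complement of $V_m$ in the $2$-connected manifold $\SU(m)^r$ has codimension at least
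$4$. So $V_m$ and $S(\nu|_{V_m})$ are $2$-connected. As $\UU(m)$ acts freely on the
latter, $H^2(P';\ZZ)$ is generated by the first Chern class of this action, which
restricts to $\pm mh$ on a fiber.

In the Serre spectral sequence of $P'$ the base is simply connected and $E_2=E_3$. By
what we have just seen, $\delta=d_3h\in H^3(V_m/\PU(m);\ZZ)$ has order exactly $m$.
The class $kh^{v-1}$ extends to $P'$, so
 $$
 0=d_3(kh^{v-1})=k(v-1)\,\delta\otimes h^{v-2}.
 $$
Thus $m$ divides $k(v-1)$. Since $m$ divides $v$, it divides $k$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:sl}. If $m$ divides $n$, an element of
order $m$ is provided by Section \ref{sec:irr}. If $m$ satisfies \eqref{eq:cond}, it
is provided by Proposition \ref{prop:red}. The only other case allowed in the theorem
is $r=m=2$ with $n\geq5$ odd. There the even number $n-1$ satisfies \eqref{eq:cond},
so there is again an element of order $2$. \qed

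\begin{rem}
For the varieties $\cM_{r,3}$ of \cite{LM} with $r\geq3$, the torsion primes are
exactly $2$ and $3$. The classes above give $2$-torsion in degree $4r-3$ and
$3$-torsion in degree $8r-11$.
\end{rem}

\begin{rem}
We have not determined the full $p$-primary part of the homology when $p$ divides
$|W|$. By \eqref{eq:top}, doing so for $\SL(n,\CC)$ and all $r$ involves the whole
integral cohomology of $B\PU(n)$. We also leave open the smallest $r$ for which Theorem
\ref{thm:main}(2) holds for other groups, and whether $\cM_{2,p+2}$ has $p$-torsion
for an odd prime $p$.
\end{rem}

\end{document}
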